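\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Brown representability and generation]%
{Brown representability does not imply generation by a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\map}{map}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
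\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We construct an algebraic triangulated category which satisfies Brown representability, although no set of objects generates it as a localizing subcategory. We also prove that Brown representability is equivalent to the adjoint functor theorem for triangulated categories which have a model or are linear over a field. For these categories, this answers a question of Breaz and Modoi.
\end{abstract}

\maketitle

% ------------------------------------------------------------------------------
\section*{Introduction}

Brown representability theorems deduce the representability of functors from a hypothesis on generators, and their main use is to produce adjoint functors. This note asks whether the two steps can be reversed. We show that the first cannot, and that the second can whenever the category has a model or is linear over a field.

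\smallskip

To make this precise, let $\T$ be a triangulated category with coproducts. Categories have small $\Hom$--sets unless we say otherwise. Call a cohomological functor $\T^\op\to\Ab$ \emph{continuous} if it turns coproducts into products. Then $\T$ \emph{satisfies Brown representability} if all continuous cohomological functors on it are representable.

For a class $\clS$ of objects, $\Loc\clS$ denotes the smallest triangulated subcategory which contains $\clS$ and is closed under coproducts, and $\clS^\perp$ consists of the objects which receive no non-zero map from a shift of an object of $\clS$. We say that $\T$ is \emph{generated by a set} if $\T=\Loc\clS$ for some set $\clS$. The theorems of Neeman~\cite[Chapter 8]{Nee01}, Krause~\cite[Theorem A]{Kr02} and Modoi~\cite[Theorem 2.5]{Mo10}, \cite[Theorem 8]{Mo13} fit into the following chain, whose second condition is recalled in Definition~\ref{def:decon}:

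\smallskip
\begin{center}
$\T$ is perfectly generated (for instance, well generated). \nopagebreak\\
$\Downarrow$ \nopagebreak\\
$\T$ is deconstructible. \nopagebreak\\
$\Downarrow$ \nopagebreak\\
Brown representability holds in $\T$. \nopagebreak\\
$\Downarrow$ \nopagebreak\\
All coproduct-preserving triangulated functors out of $\T$ have right adjoints.
\end{center}
\smallskip

Each of the first two conditions implies that $\T$ is generated by a set. Some hypothesis on $\T$ is needed, by an example of Casacuberta and Neeman~\cite{CN09}, and the basic converse problem is whether Brown representability itself forces generation by a set.

The closest results known to us are due to Modoi and \v{S}\v{t}ov\'\i\v{c}ek. By~\cite[Proposition 5]{MS12}, Brown representability implies that $\clS^\perp=0$ for some set $\clS$. By~\cite[Theorem 1]{MS12}, it implies generation by a set, provided that $\Loc\clS$ is well generated for every set $\clS$. We show that the answer in general is negative.

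\begin{thm}\label{thm:main}
For every field $k$ there is a $k$--linear algebraic triangulated category $\T$ with coproducts which satisfies Brown representability and is not generated by a set. Moreover, $\T$ has an object $P$ such that the inclusion $\Loc P\to\T$ has no right adjoint and the Verdier quotient $\T/\Loc P$ does not have small $\Hom$--sets.
\end{thm}

The category is an explicit localization of a derived category of modules. It is arranged so that a non-zero continuous cohomological functor vanishing on $\Loc P$ would have a non-zero value which is a vector space over arbitrarily large fields. A variant shows that the middle implication above cannot be reversed even when there is a generator.

\begin{thm}\label{thm:decon}
For every field $k$ there is a $k$--linear algebraic triangulated category with coproducts which is generated by one object and satisfies Brown representability, but is not deconstructible. In particular, it is not perfectly generated.
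\end{thm}

\smallskip

The converse of the last implication was asked about by Breaz and Modoi~\cite{BM09}. They obtained a substitute, which uses functors from the abelianization of $\T$ to abelian categories; see also~\cite{Mo12}. We prove the converse itself in the following two cases, the first of which includes all algebraic and topological triangulated categories.

\begin{thm}\label{thm:adj}
Let $\T$ be a triangulated category with coproducts. Assume that $\T$ is the homotopy category of a stable $\infty$--category, or that $\T$ is linear over a field. Then $\T$ satisfies Brown representability if and only if every coproduct-preserving triangulated functor out of $\T$ has a right adjoint.
\end{thm}

We do not know whether the equivalence holds for triangulated categories with neither a model nor a ground field.

Several of our devices have precedents. Modules over a ring which is a proper class go back to Freyd and are used in~\cite{CN09}. Chains of subcategories indexed by a proper class, together with their orthogonals, are the tool of~\cite{MS12}. A chain of fields indexed by all ordinals appears in Rickard's example~\cite{Ri20}. Transfinite sequences of partial operations, each defined where the earlier ones are trivial, are a familiar source of counterexamples in ordinary category theory. Finally, $\aleph_\omega$ plays the same role in Lemma~\ref{lem:vanishing} as in the homological dimension of Boolean rings~\cite{Pi67}.

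% ------------------------------------------------------------------------------
\section{A localization of a derived category of towers}
\label{sec:construction}

Fix a field $k$ and an increasing chain $(F_\alpha)$ of extension fields of $k$, indexed by all ordinals, such that
\[ |F_\alpha|>2^{|\alpha|}. \]
Fields of rational functions in sufficiently many variables will do. Fix also an increasing chain $(\Gamma_\alpha)$ of abelian groups, not necessarily strictly increasing. It will be specified only in the proofs of Theorems~\ref{thm:main} and~\ref{thm:decon}. For $\alpha>0$ put $F_{<\alpha}=\bigcup_{\beta<\alpha}F_\beta$ and $\Gamma_{<\alpha}=\bigcup_{\beta<\alpha}\Gamma_\beta$.

\begin{rem}
Sections~\ref{sec:construction} and~\ref{sec:brown} take place in von Neumann--Bernays--G\"odel set theory. Global choice serves to assemble objectwise constructions into functors. No large cardinal axiom is involved.
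\end{rem}

Consider the partial functions $m$ from the ordinal $\omega_\omega$ to $\Gamma_\alpha$ which have finite domain. They form a commutative monoid: the domain of $mm'$ is the union of the two domains, and the values are added, a missing value counting as $0$. The unit is the empty function. Let $R_\alpha$ be the monoid algebra over $F_\alpha$. It is graded by $\Gamma_\alpha$, the degree of $m$ being the sum of its values.

Write $[s,g]$ for the function with domain $\{s\}$ and value $g$, and put $x_s=[s,0]$. This is an idempotent of degree $0$, and
\begin{equation}\label{eq:factor}
x_s=[s,g]\cdot[s,-g]\qquad\text{for all } g\in\Gamma_\alpha.
\end{equation}
We have $x_sm=m$ whenever $s$ is in the domain of $m$. So the ideal generated by all the $x_s$ is spanned by the non-empty functions, and dividing by it gives a graded homomorphism $\varepsilon\colon R_\alpha\to F_\alpha$. For $\beta\le\alpha$ define $\rho_{\alpha\beta}\colon R_\beta\to R_\alpha$ to be the identity if $\beta=\alpha$, and the composite of $\varepsilon$ with $F_\beta\subseteq R_\alpha$ if $\beta<\alpha$. Then $\rho_{\alpha\beta}\rho_{\beta\gamma}=\rho_{\alpha\gamma}$.

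Let $\A$ be the following $k$--linear category. Its objects are the pairs $(\alpha,g)$ with $g\in\Gamma_\alpha$, and we call $\alpha$ the \emph{level} of $(\alpha,g)$. The morphisms are given by homogeneous components of the rings above:
\[
\A\big((\beta,h),(\alpha,g)\big)=
\begin{cases}
(R_\alpha)_{h-g} & \text{if } \beta\le\alpha,\\
0 & \text{if } \beta>\alpha.
\end{cases}
\]
The composite of $a\colon(\gamma,l)\to(\beta,h)$ and $b\colon(\beta,h)\to(\alpha,g)$ is $b\cdot\rho_{\alpha\beta}(a)$.

By a \emph{module} we mean a contravariant $k$--linear functor from $\A$ to vector spaces which vanishes at all sufficiently high levels. If $X$ is a module, then $X(\alpha,g)$ is an $F_\alpha$--vector space on which the $x_s$ act. For $\beta\le\alpha$ and $g\in\Gamma_\beta$, the morphism $1\colon(\beta,g)\to(\alpha,g)$ induces a \emph{transition map} $X(\alpha,g)\to X(\beta,g)$. The representable modules are denoted by $P_{\alpha,g}=\A(-,(\alpha,g))$.

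The objects of level less than $\alpha$ form a small subcategory of $\A$. Let $\D_\alpha$ be its unbounded derived category, which is compactly generated by the $P_{\beta,g}$ with $\beta<\alpha$. No non-zero morphism of $\A$ lowers the level. Hence extension by zero is an exact left adjoint to restriction, and for $\alpha\le\gamma$ it induces a fully faithful coproduct-preserving functor $\D_\alpha\to\D_\gamma$, whose right adjoint is restriction. We put
\[ \D=\bigcup_\alpha\D_\alpha. \]
This is a $k$--linear algebraic triangulated category with small $\Hom$--sets and coproducts. We identify $\D_\alpha$ with the subcategory of complexes which are acyclic at all levels $\ge\alpha$. Writing $\Hom^*(X,Y)=\bigoplus_n\D(X,Y[n])$, we have
\[ \Hom^*(P_{\alpha,g},X)=H^*X(\alpha,g). \]

For $\alpha>0$ and $g\in\Gamma_{<\alpha}$, the inclusion $F_{<\alpha}\subseteq(R_\alpha)_0$ gives a submodule $K_{\alpha,g}\subseteq P_{\alpha,g}$ with
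\[
K_{\alpha,g}(\beta,h)=
\begin{cases}
F_{<\alpha} & \text{if } \beta<\alpha \text{ and } h=g,\\
0 & \text{otherwise.}
\end{cases}
\]
The morphisms of $\A$ act on it through $\varepsilon$. We set $N_{\alpha,g}=P_{\alpha,g}/K_{\alpha,g}$.

\begin{defn}\label{def:local}
An object $X\in\D$ is \emph{local at} $\alpha>0$ if $\Hom^*(N_{\alpha,g},X)=0$ for all $g\in\Gamma_{<\alpha}$. Equivalently, the maps
\[ H^*X(\alpha,g)\la\Hom^*(K_{\alpha,g},X) \]
are bijective for these $g$. Every object counts as local at $0$. We denote by $\T$ the full triangulated subcategory of $\D$ formed by the objects which are local at all ordinals.
\end{defn}

Informally, each level of a local object consists of the derived common kernel of all earlier operators $x_s$. No condition is imposed in degree $g$ at the level where $g$ first appears.

To work with this definition, we express $K_{\alpha,g}$ as a direct limit of representable modules. Let $\beta<\alpha$ and $g\in\Gamma_\beta$. Then $\varepsilon$ defines a map $P_{\beta,g}\to K_{\alpha,g}$, and its composite with $K_{\alpha,g}\subseteq P_{\alpha,g}$ induces the transition map. If $\alpha$ is a limit ordinal, evaluation at the objects of $\A$ shows that
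\begin{equation}\label{eq:limit}
K_{\alpha,g}=\varinjlim_{\beta\le\gamma<\alpha}P_{\gamma,g}.
\end{equation}
If $\alpha=\gamma+1$, then
\begin{equation}\label{eq:succ}
K_{\gamma+1,g}=\varinjlim_{E}P_{\gamma,g},
\end{equation}
where $E$ runs over the finite subsets of $\omega_\omega$, and the map belonging to $E\subseteq E'$ is multiplication by $\prod_{s\in E'\setminus E}(1-x_s)$. Indeed, inverting the idempotents $1-x_s$ in $R_\gamma$ is the same as dividing by the $x_s$.

Recall that the limit $K$ of a direct system $(Q_i)_{i\in I}$ of projective modules has a standard projective resolution $B$ with
\begin{equation}\label{eq:bar}
B_q=\bigoplus_{i_0<\dots<i_q}Q_{i_0};
\end{equation}
see~\cite{Je72}. The differential is the alternating sum of the maps omitting one index, where omitting $i_0$ involves the map $Q_{i_0}\to Q_{i_1}$.

\begin{lem}\label{lem:limits}
Let $\beta<\alpha$, $g\in\Gamma_\beta$ and $X\in\D$.
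\begin{enumerate}
\item Suppose that, whenever $\beta\le\gamma<\alpha$, all $x_s$ act as zero on $H^*X(\gamma,g)$ and the transition map $H^*X(\gamma,g)\to H^*X(\beta,g)$ is bijective. Then
\[ \Hom^*(K_{\alpha,g},X)\la H^*X(\beta,g) \]
is bijective. Consequently, $\Hom^*(N_{\alpha,g},X)=0$ if and only if the transition map $H^*X(\alpha,g)\to H^*X(\beta,g)$ is bijective.
\item Let $\mu$ be an infinite cardinal with $\mu^{|\alpha|+\aleph_\omega}=\mu$. If $|H^*X(\gamma,g)|\le\mu$ whenever $\beta\le\gamma<\alpha$, then $|\Hom^*(K_{\alpha,g},X)|\le\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K_{\alpha,g}=\varinjlim_{i\in I}Q_i$ as in~\eqref{eq:limit} or~\eqref{eq:succ}. The directed set $I$ has a least element $0$, and $|I|\le|\alpha|+\aleph_\omega$. The group $\Hom^*(K_{\alpha,g},X)$ is the cohomology of the complex $\Hom(B,X)$, with $B$ as in~\eqref{eq:bar}. This complex is the inverse limit of the complexes $\Hom(B_{\le q},X)$. They form a tower of surjections whose kernels are
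\[ \prod_{i_0<\dots<i_q}\Hom(Q_{i_0},X)[-q]. \]

In case~(1), all maps $\Hom^*(Q_i,X)\to\Hom^*(Q_0,X)$ are bijective. So the morphism from the constant system $Q_0$ to $(Q_i)$ induces quasi-isomorphisms on these kernels. It then induces quasi-isomorphisms on the terms of the towers and, by the Milnor sequence, on their limits. Thus $\Hom^*(K_{\alpha,g},X)\cong\Hom^*(Q_0,X)$, and the latter group maps bijectively to $H^*X(\beta,g)$ by hypothesis.

In case~(2), the cohomology of each kernel has at most $\mu^{|I|}=\mu$ elements. The same bound follows for each term of the tower. The Milnor sequence gives the bound $\mu^{\aleph_0}=\mu$ for the limit.
\end{proof}

The next lemma is the reason for using $\aleph_\omega$ idempotents.

\begin{lem}\label{lem:vanishing}
Fix an ordinal $\alpha$, and let $P$ be a coproduct of shifts of modules of the form $P_{\alpha,h}$. Then $\Hom^*(K_{\alpha+1,g},P)=0$ for all $g\in\Gamma_\alpha$.
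\end{lem}

\begin{proof}
A complex with zero differential is the product of its shifted components. We may therefore assume that $P$ is a module. Put
\[ K^n=P_{\alpha,g}\Big/\sum_{s<\omega_n}x_sP_{\alpha,g}. \]
Then $K_{\alpha+1,g}=\varinjlim_nK^n$. By the Milnor sequence, it is enough to prove that each map $\Ext^*(K^{n+1},P)\to\Ext^*(K^n,P)$ is zero. Its image is annihilated by all $x_s$ with $s<\omega_{n+1}$, since these act as zero on $K^{n+1}$. We show that no non-zero class in $\Ext^q(K^n,P)$ has this property.

The module $K^n$ is the limit of the part of~\eqref{eq:succ} indexed by the finite subsets of $\omega_n$. By~\eqref{eq:bar}, the groups $\Ext^q(K^n,P)$ are the cohomology of a complex with terms
\[ C^q=\prod_{E_0\subsetneq\dots\subsetneq E_q}V,\qquad V=P(\alpha,g), \]
where the $E_j$ are finite subsets of $\omega_n$. The differential uses only sums, signs and the operators $x_t$ with $t<\omega_n$. Each $x_s$ acts on $C^q$ componentwise.

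The space $V$ is a direct sum of homogeneous components of $R_\alpha$, each with a basis of partial functions. A cocycle $c\in C^q$ has $\aleph_n$ components, so the domains of the functions occurring in $c$ cover at most $\aleph_n$ ordinals. Choose $s$ outside all these domains, with $\omega_n\le s<\omega_{n+1}$.

Define an $F_\alpha$--linear map $\theta\colon V\to V$ on each summand as follows. If $m(s)$ is defined and equals $0$, then $\theta(m)$ is obtained by deleting $s$ from the domain of $m$; this does not change the degree. Otherwise $\theta(m)=0$. The map $\theta$ commutes with $x_t$ for $t\ne s$, so it induces an endomorphism of the complex $C$. By the choice of $s$ we have $\theta(x_sc)=c$. Hence, if $x_sc$ is a coboundary, then so is $c$.
\end{proof}

This gives us a supply of local objects.

\begin{lem}\label{lem:local}
Fix an ordinal $\alpha$.
\begin{enumerate}
\item Every object of $\D_\alpha$ is local at all $\gamma>\alpha$.
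\item Every coproduct of shifts of modules of the form $P_{\alpha,h}$ belongs to $\T$.
\item Let $\alpha>0$ and $K=\bigoplus_jK_{\alpha,g_j}[n_j]$. Then $K$ is local at all $\gamma<\alpha$. Moreover, for $g\in\Gamma_{<\alpha}$, the inclusions of the summands with $g_j=g$ form a basis of $\Hom^*(K_{\alpha,g},K)$ over the field $F_{<\alpha}$, which acts on $K_{\alpha,g}$ by multiplication.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $g\in\Gamma_{<\gamma}$, choose $\beta$ with $\alpha\le\beta<\gamma$ and $g\in\Gamma_\beta$. Lemma~\ref{lem:limits}(1) applies to the pair $\beta<\gamma$, because all the cohomology groups involved vanish.

(2) On such a coproduct the $x_s$ act as zero at the levels $<\alpha$, and the transition maps between levels $\le\alpha$ are identities. So it is local at all $\gamma\le\alpha$ by Lemma~\ref{lem:limits}(1). It is local at $\alpha+1$ by Lemma~\ref{lem:vanishing}, and at all larger ordinals by~(1).

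(3) At the levels $<\alpha$, the $x_s$ act as zero on $K$ and the transition maps are identities. Lemma~\ref{lem:limits}(1) gives the first claim. For $\beta<\alpha$ with $g\in\Gamma_\beta$, it also gives a bijection
\[ \Hom^*(K_{\alpha,g},K)\la H^*K(\beta,g)=\bigoplus_{g_j=g}F_{<\alpha}[n_j]. \]
This sends the $j$-th inclusion, precomposed with $c\in F_{<\alpha}$, to the element $c$ of the $j$-th summand. The second claim follows.
\end{proof}

Although $\T$ is defined by a proper class of conditions, we can now see that a set of them suffices to localize any given object.

\begin{prop}\label{prop:reflection}
The inclusion $\T\to\D$ has a left adjoint $L$. If $\alpha>0$ and $X\in\D_\alpha$, then $LX\in\D_{\alpha+1}$, and the cone of the unit $X\to LX$ lies in the localizing subcategory of $\D$ generated by the $N_{\beta,g}$ with $\beta\le\alpha$.

In particular $\T$ has coproducts, obtained by applying $L$ to those of $\D$.
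\end{prop}

\begin{proof}
It suffices to find a morphism from $X$ to an object of $\T\cap\D_{\alpha+1}$ whose cone is as stated, because such a cone has no non-zero maps to objects of $\T$.

The $N_{\beta,g}$ with $\beta<\alpha$ form a set of objects of the compactly generated category $\D_\alpha$. The localizing subcategory which they generate is well generated~\cite[Theorem 7.2.1]{Kr10}, so the corresponding Bousfield localization of $\D_\alpha$ exists~\cite[Proposition 9.1.19]{Nee01}. After applying it, we may assume that $X\in\D_\alpha$ is local at all $\beta<\alpha$.

For each $g\in\Gamma_{<\alpha}$ choose a homogeneous $F_{<\alpha}$--basis of $\Hom^*(K_{\alpha,g},X)$. Together, these bases define a morphism
\[ u\colon K=\bigoplus_jK_{\alpha,g_j}[n_j]\la X. \]
Let $C\in\D_\alpha$ be its cone. By Lemma~\ref{lem:local}(3), $C$ is local at all $\beta<\alpha$, and each map $\Hom^*(K_{\alpha,g},u)$ is bijective. Thus $\Hom^*(K_{\alpha,g},C)=0=H^*C(\alpha,g)$, so $C$ is local at $\alpha$ too. Lemma~\ref{lem:local}(1) now shows that $C\in\T$.

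Put $P=\bigoplus_jP_{\alpha,g_j}[n_j]$, which belongs to $\T$ by Lemma~\ref{lem:local}(2). Let $X'$ be the homotopy pushout of $u$ and the inclusion $K\to P$. There are triangles
\[ P\la X'\la C\la P[1] \qquad\text{and}\qquad X\la X'\la P/K\la X[1]. \]
The first shows that $X'\in\T\cap\D_{\alpha+1}$. In the second, $P/K$ is a coproduct of shifts of modules $N_{\alpha,g}$. So $X\to X'$ is the required morphism.
\end{proof}

Being left adjoint to a triangulated functor, $L\colon\D\to\T$ is triangulated and preserves coproducts. It annihilates the $N_{\alpha,g}$ and fixes the $P_{\alpha,g}$.

% ------------------------------------------------------------------------------
\section{Representability without a generating set}
\label{sec:brown}

We keep the notation of Section~\ref{sec:construction}. Representability in $\T$ will follow from a comparison of cardinalities, whatever the groups $\Gamma_\alpha$ are.

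\begin{prop}\label{prop:brown}
The category $\T$ satisfies Brown representability, and we have $P_{0,0}^\perp=0$ in $\T$.
\end{prop}

\begin{proof}
Let $\Phi\colon\T^\op\to\Ab$ be a continuous cohomological functor. Then $\Phi L$ is such a functor on $\D$. Since $\D_\gamma$ is compactly generated, the restriction of $\Phi L$ to $\D_\gamma$ is represented by some $Y_\gamma\in\D_\gamma$. For $\alpha<\gamma$ we have $N_{\alpha,g}\in\D_\gamma$ and $LN_{\alpha,g}=0$, so $Y_\gamma$ is local at $\alpha$. Put
\[ \varphi(\alpha,g)=\bigoplus_{n\in\Z}\Phi(P_{\alpha,g}[-n]). \]
This is a contravariant additive functor on $\A$ which agrees with $H^*Y_\gamma$ at the levels $<\gamma$. In particular, $\varphi(\alpha,g)$ is an $F_\alpha$--vector space, and we may apply Lemma~\ref{lem:limits} to $\varphi$ by taking $\gamma$ large enough.

\smallskip
\emph{Step 1: for each $g$, we have $\varphi(\alpha,g)=0$ for all sufficiently large $\alpha$.}
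Choose $\beta$ with $g\in\Gamma_\beta$. Let $\alpha\ge\beta$ be any ordinal with $|\alpha|\ge|\varphi(\beta,g)|+\aleph_\omega$, and put $\mu=2^{|\alpha|}$. For $\beta<\delta\le\alpha$, locality gives
\[ \varphi(\delta,g)\cong\Hom^*(K_{\delta,g},Y_{\alpha+1}). \]
Since $\mu^{|\delta|+\aleph_\omega}=\mu$, Lemma~\ref{lem:limits}(2) and induction on $\delta$ yield $|\varphi(\delta,g)|\le\mu$. Thus the $F_\alpha$--vector space $\varphi(\alpha,g)$ has fewer elements than $F_\alpha$, and so it is zero.

\smallskip
\emph{Step 2: the bound is independent of $g$.}
By Step~1 there is an ordinal $\sigma$ with $\varphi(\alpha,0)=0$ for all $\alpha\ge\sigma$. We claim that $\varphi$ vanishes at all levels $\ge\sigma$.

By~\eqref{eq:factor}, the endomorphism $x_s$ of the object $(\alpha,g)$ factors through $(\alpha,0)$. So all $x_s$ act as zero on $\varphi(\alpha,g)$ for $\alpha\ge\sigma$. Let $\beta\ge\sigma$ and $g\in\Gamma_\beta$. Using locality and Lemma~\ref{lem:limits}(1), we see by induction on $\alpha\ge\beta$ that the transition map $\varphi(\alpha,g)\to\varphi(\beta,g)$ is bijective. Its domain vanishes for large $\alpha$ by Step~1. Hence $\varphi(\beta,g)=0$.

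\smallskip
\emph{Step 3: $Y_\sigma$ represents $\Phi$.}
The universal element of $\Phi L(Y_\sigma)$ defines a natural transformation
\[ \eta\colon\D(-,Y_\sigma)\la\Phi L. \]
For $\gamma\ge\sigma$, the restriction of $\eta$ to $\D_\gamma$ is induced by a morphism $f\colon Y_\sigma\to Y_\gamma$, and $\D(X,f)$ is bijective for all $X\in\D_\sigma$. By Step~2 we have $Y_\gamma\in\D_\sigma$, so $f$ is an isomorphism by the Yoneda lemma. Therefore $\eta$ is an isomorphism on every $\D_\gamma$, and hence on $\D$. Since $L$ annihilates all $N_{\alpha,g}$, it follows that $Y_\sigma\in\T$. Restricting $\eta$ to $\T$, we obtain $\T(-,Y_\sigma)\cong\Phi$.

\smallskip
For the last assertion, let $X\in\T$ satisfy $H^*X(0,0)=0$. Lemma~\ref{lem:limits}(1) and induction give $H^*X(\alpha,0)=0$ for all $\alpha$. So for $\Phi=\T(-,X)$ we can take $\sigma=0$ in Step~2, which shows that $X$ is acyclic.
\end{proof}

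For the first theorem, we let new degrees appear at arbitrarily high levels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma_\alpha$ be the free abelian group on the set of ordinals less than $\alpha$. The category $\T$ is $k$--linear and algebraic, being a full triangulated subcategory of $\D$. It has coproducts and satisfies Brown representability by Propositions~\ref{prop:reflection} and~\ref{prop:brown}.

Let $\clS$ be a set of objects of $\T$. Choose $\beta$ with $\clS\subseteq\D_\beta$, and choose $g\in\Gamma_{\beta+1}\setminus\Gamma_\beta$. Consider the triangulated subcategory
\[ \clL=\{X\in\T\mid\Hom^*(X,K_{\gamma,g})=0\text{ for all sufficiently large }\gamma\}, \]
where the morphisms are taken in $\D$. The modules $K_{\gamma,g}$ vanish at the levels $\le\beta$, so $\clS\subseteq\clL$.

We check that $\clL$ is closed under the coproducts of $\T$. Let $(X_i)$ be a family in $\clL$ indexed by a set, and let $X$ be its coproduct in $\D$, say $X\in\D_\alpha$ with $\alpha>0$. Then $\Hom^*(X,K_{\gamma,g})=0$ for all sufficiently large $\gamma$. If moreover $\gamma>\alpha$, then $K_{\gamma,g}$ is local at all ordinals $\le\alpha$ by Lemma~\ref{lem:local}(3). Proposition~\ref{prop:reflection} then gives
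\[ \Hom^*(LX,K_{\gamma,g})\cong\Hom^*(X,K_{\gamma,g})=0. \]
So $LX\in\clL$, as required.

It follows that $\Loc\clS\subseteq\clL$. On the other hand, $P_{\beta+1,g}$ belongs to $\T$ by Lemma~\ref{lem:local}(2). It does not belong to $\clL$, because
\[ \D(P_{\beta+1,g},K_{\gamma,g})=F_{<\gamma}\ne0\qquad\text{for all }\gamma>\beta+1. \]
Hence $\Loc\clS\ne\T$.

Now put $P=P_{0,0}$ and choose $X\in\T\setminus\Loc P$. If the inclusion $\Loc P\to\T$ had a right adjoint, the cone of the counit at $X$ would be a non-zero object of $P^\perp$. This contradicts Proposition~\ref{prop:brown}.

Finally, the quotient functor $\T\to\T/\Loc P$ preserves coproducts~\cite[Corollary 3.2.11]{Nee01}. If the quotient had small $\Hom$--sets, then $(\T/\Loc P)(-,X)$ would be a non-zero continuous cohomological functor on $\T$ vanishing on $\Loc P$. Its representing object would again be a non-zero object of $P^\perp$.
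\end{proof}

The second theorem refers to the following notion, taken from~\cite[\S1]{Mo15}.

\begin{defn}\label{def:decon}
Let $\clS$ be a set of objects, closed under shifts, in a triangulated category with coproducts. An object is \emph{$\clS$--filtered} if it is the homotopy colimit of a sequence $0=X_0\to X_1\to X_2\to\cdots$ in which the cone of each map is a summand of a coproduct of objects of $\clS$. The category is \emph{deconstructible} if there is a set $\clS$ for which all objects are $\clS$--filtered.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:decon}]
This time take $\Gamma_\alpha=0$ for all $\alpha$. As before, $\T$ is $k$--linear and algebraic, has coproducts and satisfies Brown representability.

For $\alpha>0$, the category $\D_\alpha$ is generated by the $P_{\beta,0}$ with $\beta<\alpha$. So $L(\D_\alpha)$ lies in the localizing subcategory of $\T$ generated by the same objects. Since $P_{\alpha,0}\cong LK_{\alpha,0}$ and $K_{\alpha,0}\in\D_\alpha$, induction gives $P_{\alpha,0}\in\Loc P_{0,0}$ for all $\alpha$. Therefore $\T=\Loc P_{0,0}$.

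Let $\clS\subseteq\T$ be a set closed under shifts, and choose $\alpha>0$ with $\clS\subseteq\D_\alpha$. By Proposition~\ref{prop:reflection}, all coproducts in $\T$ of objects of $\clS$ lie in $\D_{\alpha+1}$. So do the terms $X_n$ of any sequence as in Definition~\ref{def:decon}. Applying the proposition once more, we see that all $\clS$--filtered objects lie in $\D_{\alpha+2}$. Hence $P_{\alpha+2,0}$ is not $\clS$--filtered.
\end{proof}

\begin{rem}
In both examples Brown representability fails for the opposite category, by the argument of~\cite[Proposition 5]{MS12}. Each object of $\T$ is acyclic at high levels, so $\prod_\alpha\T(P_{\alpha,0},-)$ takes values in $\Ab$, although $\alpha$ runs over all ordinals. This functor is homological and preserves products. It has a proper class of distinct idempotent endomorphisms, so it is not of the form $\T(Y,-)$.
\end{rem}

% ------------------------------------------------------------------------------
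\section{Representability from the existence of adjoints}
\label{sec:adjoints}

It remains to prove Theorem~\ref{thm:adj}, which is independent of the construction above. The idea is to lift a cohomological functor to a triangulated functor whose target is the opposite of a familiar category. The lift is needed only on the level of homotopy categories, so its exactness can be checked one triangle at a time.

We write $\Sp$ for the $\infty$--category of spectra, $\SH$ for its homotopy category, and $\mathbb{S}$ for the sphere spectrum. We use the following standard facts; see~\cite[\S1.4]{HA}. A stable $\infty$--category $\C$ whose homotopy category has coproducts has all small colimits. It is then tensored over spectra: there is a functor $\otimes\colon\Sp\times\C\to\C$, preserving colimits in each variable, with $\mathbb{S}\otimes X\simeq X$. Colimit-preserving functors commute with this action. Moreover, $-\otimes X$ is left adjoint to the mapping spectrum functor $\map(X,-)$.

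\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Brown representability gives the adjoints by~\cite[Theorem 8.4.4]{Nee01}. Conversely, assume that the adjoints exist, and let $\Phi\colon\T^\op\to\Ab$ be a continuous cohomological functor.

Suppose first that $\T$ is linear over a field $k$. The action of $k$ on $X$ makes $\Phi(X)$ a vector space, naturally in $X$. Let $\V$ be the category of $\Z$--graded vector spaces. It is triangulated, and a diagram $U\to V\to W\to U[1]$ is a triangle exactly when the associated long sequence is exact. Hence the formula $(GX)^n=\Phi(X[-n])$ defines a triangulated functor $G\colon\T\to\V^\op$. It preserves coproducts because $\Phi$ is continuous. If $G'$ is its right adjoint, then
\[ \T(X,G'k)\cong\V(k,GX)\cong\Phi(X), \]
so $\Phi$ is representable.

Suppose now that $\T$ is the homotopy category of a stable $\infty$--category $\C$. For $X\in\T$, the functor $\Phi(-\otimes X)$ is cohomological and continuous on $\SH$. By Brown representability for spectra, there is a spectrum $GX$ with
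\[ \SH(A,GX)\cong\Phi(A\otimes X), \]
naturally in $A\in\SH$. By the Yoneda lemma we obtain an additive functor $G\colon\T\to\SH^\op$, and it preserves coproducts. The isomorphisms $A\otimes X[1]\cong A[1]\otimes X$ yield a natural isomorphism
\begin{equation}\label{eq:shift}
G(X[1])\cong(GX)[-1]\quad\text{in }\SH.
\end{equation}

We claim that $G$ is triangulated. Any triangle of $\T$ is isomorphic to the cofibre sequence of a morphism $f$ of $\C$. Let $\clP$ be the $\infty$--category of presheaves of spectra on $\Delta^1$, that is, the cocomplete stable $\infty$--category freely generated by one morphism. There is a colimit-preserving functor $Q\colon\clP\to\C$ which takes this morphism to $f$. Our triangle is thus the image under $Q$ of a triangle in the homotopy category $\mathrm{h}\clP$.

As $\mathrm{h}\clP$ is compactly generated, $\Phi Q$ is represented by an object $E$. Naturally in $A\in\SH$ and $Z\in\mathrm{h}\clP$, we have
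\begin{align*}
\SH(A,GQZ)&\cong\Phi(A\otimes QZ)\cong\Phi Q(A\otimes Z)\\
&\cong\mathrm{h}\clP(A\otimes Z,E)\cong\SH(A,\map(Z,E)).
\end{align*}
So $GQ$ is isomorphic to the triangulated functor $\map(-,E)\colon\mathrm{h}\clP\to\SH^\op$. This isomorphism respects shifts. Indeed, the shift isomorphism of $\map(-,E)$ comes from $A\otimes Z[1]\cong A[1]\otimes Z$ in the same way as~\eqref{eq:shift}, and $Q$ commutes with the action of spectra. (A sign arising from the convention for triangles in an opposite category is independent of $f$, and we include it in~\eqref{eq:shift}.) Hence $G$ takes the given triangle to a triangle, which proves the claim.

By assumption, $G$ has a right adjoint $G'$. Then
\[ \T(X,G'\mathbb{S})\cong\SH(\mathbb{S},GX)\cong\Phi(X), \]
and $\Phi$ is representable.
\end{proof}

% ------------------------------------------------------------------------------
\end{document}
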